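\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hin}{h_{\mathrm{in}}}
\newcommand{\hout}{h_{\mathrm{out}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\title{Trees within trees: a phase transition for gene tree discordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
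A nested fragmentation produces, for each sample of $n$ individuals, a gene tree lying within a species tree. We determine how much the first tree says about the second. Under moment conditions, the answer depends on two entropy rates $\hin$ and $\hout$. The conditional entropy of the species tree given the gene tree is $O(n)$ if $\hin<\hout$, is equivalent to an explicit multiple of $n\sqrt{\log n}$ if $\hin=\hout$, and is equivalent to $(1-\hout/\hin)\,n\log n$ if $\hin>\hout$. The same threshold decides whether the two trees share linearly many clades. For binary trees it also governs their rearrangement distance, and decides whether a bounded number of loci can recover most of the species tree. The proofs rest on a directed passage formula for block sizes, valid for any number of nested levels. When all levels split by the same rule, the fluctuations are those of the largest eigenvalue of a GUE matrix.
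\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The history of a group of species cannot be observed. What sequence data reveal is the genealogy of a locus, and this \emph{gene tree} usually differs from the \emph{species tree}: gene lineages that have already separated may stay in one species and be sorted at random by later speciations \cite{Mad}. Two questions follow. How far is a gene tree from the species tree? And how many gene trees does it take to recover the species tree?

Duchamps \cite{Duc} introduced a class of models in which these questions can be asked without choosing a mechanism in advance. His \emph{nested fragmentations} extend Aldous's Markov branching models \cite{Ald}. They are exchangeable, sampling consistent Markov processes whose state is a partition into genes together with a coarser partition into species. He describes the jump rates of the \emph{simple} ones, those with two branching properties. Another extension of Aldous's models is due to Crane \cite{Cra}, and the backward-time counterpart is treated in \cite{BDLS}.

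These works construct and classify models. Large samples are well understood for a single Markov branching tree \cite{HMPW,HM,AJ}, also with finitely many types \cite{HS}, and the number of lineages is known for the nested Kingman coalescent \cite{BRSS,LS}. We know of no result comparing the two trees of a nested fragmentation. The difficulty is that the species tree is in general not Markov branching: the way a species splits depends on the sizes of all the genes it contains.

We attach to a nested fragmentation two numbers. The rate $\hin$ measures how fast a gene breaks up, and $\hout$ how fast a species made of distinct genes breaks up. Let $G_n$ and $S_n$ be the gene tree and the species tree of $n$ individuals. Our main result, Theorem~\ref{thm:main}, and its binary complements, Theorems~\ref{thm:nni} and~\ref{thm:loci}, identify three regimes.
\begin{itemize}
\item If $\hin<\hout$, the conditional entropy $H(S_n\mid G_n)$ is $O(n)$, and the trees share linearly many clades. If species evolve independently, a number of loci that does not depend on $n$ recovers any prescribed fraction, less than one, of the clades of $S_n$.
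\item If $\hin=\hout$, then $H(S_n\mid G_n)\sim c\,n\sqrt{\log n}$ with an explicit $c$. The trees share $o(n)$ clades, and no bounded number of loci is enough.
\item If $\hin>\hout$, then $H(S_n\mid G_n)\sim(1-\hout/\hin)\,n\log n$. The trees share $o(n)$ clades, and the number of loci must grow at least like a power of $n$.
\end{itemize}
For binary trees, the mean number of nearest neighbour interchanges between $G_n$ and $S_n$ is respectively $O(n)$, of order $n\sqrt{\log n}$, and of order $n\log n$. We assume $\hin<\infty$, which excludes gene erosion. The first two regimes require second moments, and the second a non-degeneracy condition that is automatic for simple processes. No branching property is needed, except for the recovery statement in the first regime.

The reason for this trichotomy is that species follow genes as the departures from a queue follow the arrivals. With $d$ nested levels (genes, species, genera, and so on), the logarithms of the block sizes of a tagged individual behave like queues in series \cite{GW}; this is Theorem~\ref{thm:passage}. The most natural model, in which all levels use the same splitting rule, is exactly critical. By the identity of Baryshnikov \cite{Bar} and Gravner, Tracy and Widom \cite{GTW}, its fluctuations at level $k$ are those of the top eigenvalue of a $k\times k$ GUE matrix.

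The closest earlier results concern other models. Growth within a compartment competes with random sharing between daughter compartments in host--parasite branching processes \cite{Ban,AG}. For two levels, the law of large numbers in Theorem~\ref{thm:passage} is an analogue of Barral and Feng's dimension formula for projections of Mandelbrot measures \cite{BF}. The two inequalities of Lemma~\ref{lem:two} are exchangeable versions of the two halves of Lyons's spine argument \cite{Lyo}.

Section~\ref{sec:defs} defines the processes and their entropy rates. Section~\ref{sec:tagged} follows a tagged individual and proves the passage formula. Section~\ref{sec:main} gives examples, then states and proves the main result. Section~\ref{sec:binary} turns to binary trees and to inference.

\section{Definitions, notation}\label{sec:defs}

Fix $d\geq2$. A \textbf{nested partition} of a countable set $I$ is a sequence $\pi=(\pi^1,\dots,\pi^d)$ of partitions of $I$, each finer than the next. The blocks of $\pi^k$ are called $k$-blocks. For an injection $\varphi:J\to I$, let $\pi^\varphi$ be the nested partition of $J$ obtained by taking preimages.

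\begin{definition}
A \textbf{nested fragmentation} is a family of time-homogeneous Markov processes $\Pi$, one on the nested partitions of each finite or countable set, with decreasing c\`adl\`ag paths, such that for every injection $\varphi$, the process $\Pi^\varphi$ under $\P_\pi$ has law $\P_{\pi^\varphi}$.
\end{definition}

For $d=2$ these are the strongly exchangeable decreasing processes of \cite[Section 3.2]{Duc}. We then write $\Pi=(\zeta,\xi)$, and call $1$-blocks \textbf{genes} and $2$-blocks \textbf{species}. The \textbf{outer branching property} of \cite[Section 4]{Duc} means that distinct species evolve independently. It holds for simple processes.

Unless stated otherwise, $\Pi$ lives on $\N$ and starts with one block at each level. A \textbf{tree} on $[n]=\{1,\dots,n\}$ is a family of non-empty subsets, called \textbf{clades}, which contains $[n]$ and the singletons, and in which any two sets are nested or disjoint. It has at most $n-1$ non-singleton clades, with equality when it is binary. The \textbf{parent} of $i$ is the smallest clade strictly containing $\{i\}$. We set
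\[ \T^k_n:=\{\text{blocks of }\Pi^k(t)_{|[n]},\ t\geq0\},\qquad G_n:=\T_n^1,\qquad S_n:=\T_n^2. \]
These trees carry no dates. The dated history of the first $k$ levels on $[n]$ generates a $\sigma$-field $\G^k_n$.

\paragraph{Entropy rates.}
To \textbf{attach a $k$-probe} to an individual $o$ is to add a new individual to the blocks of $o$ of levels $k,\dots,d$, as a singleton at all lower levels. Start from $\{o\}$ and attach, for each $k$, an infinite sequence $A_k$ of $k$-probes. By exchangeability, those members of $A_k$ which are still in the $k$-block of $o$ at time $1$ have an asymptotic frequency. We write it $e^{-\eta^k}$, and define
\[ \eta:=(\eta^1,\dots,\eta^d)\in[0,\infty]^d,\qquad h_k:=\E\,\eta^k,\qquad a_k:=\min(h_1,\dots,h_k). \]
For $d=2$ we put $\hin:=h_1$ and $\hout:=h_2$. The process is \textbf{critical} if $\eta$ is square integrable and all the $h_k$ have the same value $h$.

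Let $D_t(i,j)$ be the least $k$ such that $i$ and $j$ share a $k$-block at time $t$, or $d+1$ if there is none. This is a nondecreasing Markov chain, which stays at $k\leq d$ for one unit of time with probability $\E e^{-\eta^k}$. We always assume that $h_k>0$ for all $k$. Then, from any initial state and for $i\neq j$,
\begin{equation}\label{eq:pair}
\P(D_1(i,j)=d+1)\geq c,\qquad \P(D_t(i,j)\leq d)\leq Ke^{-ct}.
\end{equation}
In particular $\T^k_n$ contains the singletons. Here and below, $c$ and $K$ are positive constants depending only on the process, which may change from line to line.

Logarithms are natural, and $H$ is Shannon entropy. We use Gibbs' inequality in the form $H(V\mid\G)\leq\E[-\log w(V)]$, valid for any $\G$-measurable weights $w$ of total mass at most $1$.

\section{The tagged individual}\label{sec:tagged}

\subsection{Probes}

Tag an individual $o\in\N$. At each integer time $u\geq0$, attach to $o$ new infinite sequences $A^u_1,\dots,A^u_d$ of probes, and run the enlarged population until time $u+1$. This does not change the law of the process on the individuals already present. In Sections~\ref{sec:tagged} and~\ref{sec:main}, the times $t,u,v$ are integers.

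Let $\F_u$ be generated by the enlarged process up to time $u$. Let $\eta_{u+1}$ be the vector read at time $u+1$ from the probes attached at time $u$. It is independent of $\F_u$ and distributed as $\eta$. We set
\[ Y^k(u,t):=\sum_{u<v\leq t}\eta^k_v,\qquad \eta^*_t:=\max_{v\leq t,\ k\leq d}\eta_v^k, \]
empty sums and maxima being $0$. Let $e^{-Z^k_t}$ be the asymptotic frequency, in the original population $\N$, of the $k$-block of $o$ at time $t$. A \textbf{sample} is a finite set $I\subset\N$ containing $o$, with $|I|\geq2$. We write $N^k_t(I)$ for the size of the $k$-block of $o$ in $I$, and
\[ T^k(I):=\min\{t\in\N,\ N^k_t(I)=1\} \]
for the \textbf{isolation time} of $o$ at level $k$.

\begin{lemma}\label{lem:probe}
Let $I$ be a sample, and $B_u$ the $1$-block of $o$ in $I$ at time $u$.
\begin{enumerate}[(a)]
\item Given $\F_u$ and the whole sequence $(\eta_v)$, the members of $B_u\setminus\{o\}$ belong to $B_{u+1}$ independently, each with probability $e^{-\eta^1_{u+1}}$.
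\item For $i\in\N\setminus\{o\}$ and $2\leq k\leq d$, on the event $\{D_u(o,i)=k\}$,
\[ \P\big(D_{u+1}(o,i)=k\mid\F_u,(\eta_v),(B_v)\big)=e^{-\eta^k_{u+1}}. \]
\item Almost surely, for all $u\leq t$, the members of $A^u_k$ lying in the $k$-block of $o$ at time $t$ have frequency $e^{-Y^k(u,t)}$. Likewise $Z^1_t=Y^1(0,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $\F_u$. Let $J\not\ni o$ be a set of older individuals such that $D_u=k$ on all pairs of $J\cup\{o\}$. Restrict the state to $o$, $J$ and the new probes. In this restriction, the members of $J\cup A^u_k$ play symmetric roles. Their indicators of staying in the $k$-block of $o$ are therefore exchangeable. They remain so given $\eta_{u+1}$, which finite permutations do not affect. By de Finetti's theorem, they are then independent with mean $e^{-\eta^k_{u+1}}$. If $k\geq2$, we may include $B_u$ in the restriction and condition on $B_{u+1}$ as well.

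The sequence $(\eta_v)_{v>u+1}$ is independent of $\F_{u+1}$, and the conditional law of $(\eta_v,B_v)_{v>u+1}$ given $\F_{u+1}$ depends only on $B_{u+1}$. So (a) follows with $J=B_u\setminus\{o\}$, and (b) with $J=\{i\}$. For (c), apply the same remark at each later step to the surviving probes, and use the law of large numbers. At time $0$, the set $\N\setminus\{o\}$ is itself a sequence of $1$-probes.
\end{proof}

\subsection{A passage formula for block sizes}

In this subsection and the next, all the $h_k$ are finite. Define
\[ L^k_t:=\min_{0=u_0\leq u_1\leq\dots\leq u_k=t}\ \sum_{l=1}^kY^l(u_{l-1},u_l). \]
Then $L^k_t=\min_{u\leq t}(L^{k-1}_u+Y^k(u,t))\leq L^{k-1}_t$, and for $u\leq t$,
\begin{equation}\label{eq:incr}
0\leq L^k_t-L^k_u\leq Y^k(u,t).
\end{equation}
With $\omega_t:=\sum_k\max_{u\leq t}|Y^k(0,u)-h_ku|$, we also have
\begin{equation}\label{eq:lln}
|L^k_t-a_kt|\leq2\omega_t.
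\end{equation}
Both $\omega_t$ and $\eta^*_t$ are $o(t)$, almost surely and in mean. If $\eta$ is square integrable, then $\E\,\omega_t^2=O(t)$ by Doob's inequality, and $\eta^*_t=o(\sqrt t)$ almost surely and in mean.

\begin{lemma}\label{lem:two}
The $Z^k_t$ are almost surely finite, and for $u\leq t$,
\begin{align}
\E\exp\big(Z^k_t-Z^{k-1}_u-Y^k(u,t)\big)&\leq1 &&(k\geq2),\label{eq:up}\\
\E\exp\big(L^k_t-d\,\eta^*_t-Z^k_t\big)&\leq(t+1)^d &&(k\geq1).\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:up}, consider an auxiliary process in which, at time $u$, an infinite sequence of $k$-probes is attached to \emph{every} $k$-block. For $i\in[n]$, let $C_i$ be its $(k-1)$-block at time $u$ and $C_i'$ its $k$-block at time $t$. Let $q_i$ be the frequency in $C'_i$ of the probes that were attached to the $k$-block of $i$. Put
\[ r_i:=q_i\,\frac{|C_i\cap[n]|}{|C_i\cap C'_i\cap[n]|}. \]
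As $i$ ranges over one $(k-1)$-block $C$, the $q_i$ refer to the same sequence of probes. Their values on the distinct blocks $C_i'$ therefore add up to at most $1$. Hence $\sum_{i\in C\cap[n]}r_i\leq|C\cap[n]|$, and $\sum_{i\leq n}r_i\leq n$.

For $n\geq o$, each $r_i$ has the law of the corresponding variable for $o$ in our enlarged process. That variable thus has mean at most $1$. Bound its denominator by the size of the $k$-block of $o$ in $[n]$, and let $n\to\infty$. Fatou's lemma and Lemma~\ref{lem:probe}(c) give \eqref{eq:up}, together with the finiteness of $Z^k_t$, by induction on $k$.

For \eqref{eq:down}, fix $i\neq o$. If $D_t(o,i)\leq k$, then $(D_v(o,i))_{v\leq t}$ is one of at most $(t+1)^d$ nondecreasing sequences $1=k_0\leq\dots\leq k_t\leq k$. Such a sequence has fewer than $d$ jumps. By Lemma~\ref{lem:probe}, its probability given $(\eta_v)$ is at most
\[ \exp\Big(-\sum_{v:\,k_v=k_{v-1}}\eta_v^{k_v}\Big)\leq\exp(-L^k_t+d\,\eta^*_t). \]
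Averaging over $i$ gives $\E[e^{-Z^k_t}\mid(\eta_v)]\leq(t+1)^d\exp(-L^k_t+d\,\eta^*_t)$.
\end{proof}

\begin{prop}\label{prop:approx}
For each sample $I$ and each $\tau\geq2$, there is a random variable $\Theta=\Theta(I)\geq\eta^*_\tau$ with $\E\,\Theta\leq K(\log\tau+\E\,\eta^*_\tau)$ such that, for all $k\leq d$ and $t\leq\tau$,
\begin{align}
\log N^k_t(I)&\geq\log|I|-L^k_t-\Theta,\label{eq:Nlow}\\
\log N^k_t(I)&\leq\log|I|-L^k_t+\Theta\qquad\text{if }N^k_t(I)\geq2.\label{eq:Nup}
\end{align}
\end{prop}

\begin{proof}
Given $Z^k_t$, the variable $N^k_t(I)-1$ is binomial with parameters $|I|-1$ and $e^{-Z^k_t}$. Hence
\[ |I|e^{-Z^k_t}/N^k_t(I)\qquad\text{and}\qquad(N^k_t(I)-1)e^{Z^k_t}/|I| \]
have mean at most $1$. Add up these variables, those in \eqref{eq:up}, and those in \eqref{eq:down} divided by $(t+1)^d$, over all $k$ and $u\leq t\leq\tau$. Write the sum as $e^R-1$. Its mean is $O(\tau^2)$, so $\E R\leq K\log\tau$ by Jensen's inequality. The recursion for $L^k$ and induction on $k$ give the right-hand inequality in
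\begin{equation}\label{eq:ZL}
L^k_t-d\,\eta^*_\tau-d\log(\tau+1)-R\ \leq\ Z^k_t\ \leq\ L^k_t+dR,
\end{equation}
and the left-hand one is immediate. Since $N\leq2(N-1)$ for $N\geq2$, we may take $\Theta=(d+2)(R+\eta^*_\tau+\log(\tau+1))$.
\end{proof}

In the critical case, let $(W^1,\dots,W^d)$ be a centred Brownian motion with the covariance matrix of $\eta$, and set
\[ \Lambda_k:=\max_{0=s_0\leq s_1\leq\dots\leq s_k=1}\ \sum_{l=1}^k\big(W^l(s_l)-W^l(s_{l-1})\big). \]

\begin{theorem}\label{thm:passage}
Almost surely, $|Z^k_t-L^k_t|=O(\log t+\eta^*_t)$ and $Z^k_t/t\to a_k$ for all $k$. In the critical case, $\big((ht-Z^k_t)/\sqrt t\big)_{k\leq d}$ converges in law to $(\Lambda_k)_{k\leq d}$.
\end{theorem}

\begin{proof}
By Markov's inequality and the Borel--Cantelli lemma, the variable $R$ above is almost surely $O(\log\tau)$ as $\tau\to\infty$. The first claim is then \eqref{eq:ZL}, and the second follows from \eqref{eq:lln}. Finally, $ht-L^k_t$ is the functional defining $\Lambda_k$, applied to the centred walks $hu-Y^l(0,u)$ on $[0,t]$. This functional is Lipschitz for the uniform norm, so Donsker's theorem applies.
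\end{proof}

\subsection{Isolation times}\label{sec:isolation}

Let $o\in[n]$. By \eqref{eq:pair}, we can choose $\tau=2\lceil K\log n\rceil$ so that the event
\[ \Omega_n:=\{T^d([n])\leq\tau/2\} \]
has probability $1-O(1/n)$. We use Proposition~\ref{prop:approx} with this $\tau$. Uniformly over samples $I\subset[n]$, we have $\E\,\Theta(I)=o(\log n)$, and $\E\,\Theta(I)=o(\sqrt{\log n})$ in the critical case.

Let $T=T^k(I)$. Apply \eqref{eq:Nlow} at time $T$, \eqref{eq:Nup} at time $T-1$, and \eqref{eq:incr}. On $\Omega_n$ this gives
\begin{equation}\label{eq:iso}
\log|I|-2\Theta(I)\ \leq\ L^k_{T-1}\ \leq\ L^k_T\ \leq\ \log|I|+2\Theta(I).
\end{equation}
Now fix $k<d$, take $T=T^k([n])$, and define
\[ Q_n:=(L^k_T-L^{k+1}_T)\,\mathbf 1_{\Omega_n}. \]
Up to an error of order $\Theta$, this is the logarithm of the number of sampled individuals in the $(k+1)$-block of $o$ when $o$ becomes alone in its $k$-block.

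\begin{lemma}\label{lem:Q}
We have $Q_n/\log n\to1-a_{k+1}/a_k$ in $L^1$. In the critical case, $Q_n/\sqrt{\log n}$ converges in law to $(\Lambda_{k+1}-\Lambda_k)/\sqrt h$, with convergence of the means.
\end{lemma}

\begin{proof}
By \eqref{eq:lln} and \eqref{eq:iso}, on $\Omega_n$,
\[ a_kT=\log n+O(\Theta+\omega_\tau),\qquad Q_n=(a_k-a_{k+1})T+O(\omega_\tau). \]
This proves the first claim. In the critical case, Donsker's theorem gives the joint locally uniform convergence in law of the processes $t\mapsto ht-L^l_t$, with time divided by $\log n$ and space by $\sqrt{\log n}$. The limits are continuous, and $T/\log n\to1/h$ in probability. Brownian scaling then identifies the limit law. The means converge because $0\leq Q_n\leq4\omega_\tau$ and $\E\,\omega_\tau^2=O(\log n)$.
\end{proof}

\subsection{When species split faster than genes}

When $\hin<\hout$ we need bounded errors, and $\eta^2$ may be infinite.

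\begin{lemma}\label{lem:stable}
Let $d=2$, $\hin<\hout\leq\infty$ and $\E(\eta^1)^2<\infty$. Take $o=1$. For $2\leq j\leq n$, let $C_j$ be the species of $o$ in $[n]$ at time $T^1([j])-1$.
\begin{enumerate}[(a)]
\item $\E\log|C_j|\leq\log(n/j)+K$.
\item $\P(|C_j|\leq r)\leq rj/n$ for all $r\in\N$.
\item The probability that $C_j$ lies within one gene at time $T^1([j'])-1$ tends to $1$ as $j'/j\to0$, uniformly as long as $n/j$ stays bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=T^1([j])$ and $X_t=Y^1(0,t)$, and let $B_u$ be the gene of $o$ in $[n]$. Sort the members of $C_j$ by the step at which they leave this gene. Lemma~\ref{lem:probe}(b) gives
\begin{equation}\label{eq:perp}
\E\big[\,|C_j|\ \big|\ (\eta_v),(B_v)\big]\leq\sum_{u=1}^T|B_{u-1}|\,e^{-Y^2(u,T-1)},
\end{equation}
where the term $u=T$ accounts for those who have not left by time $T-1$.

To compute the law of the right-hand side, we may assume by Lemma~\ref{lem:probe}(a) that $B_u=\{o\}\cup\{i,\ e_i>X_u\}$. Here $e_2,\dots,e_n$ are standard exponential variables, independent of each other and of $(\eta_v)$. Then $T=\min\{t,\ X_t\geq x\}$, with $x=\max(e_2,\dots,e_j)$. If $|B_{T-1}|\leq r$, one of the $r$ largest $e_i$ has an index at most $j$. Since $B_{T-1}\subset C_j$, this proves (b).

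The process $y\mapsto e^y\,\#\{i,\ e_i>y\}/(n-1)$ is a nonnegative martingale started at $1$. Its supremum $M$ therefore satisfies $\E\log M\leq1$. For $u\leq T$,
\[ |B_{u-1}|\leq Ve^{x-X_{u-1}},\qquad\text{where } V:=M(1+ne^{-x}). \]
As $\E e^{-x}=1/j$, we have $\E\log V\leq1+\log(1+n/j)$.

Choose $b<\infty$ and $\epsilon\in(0,1)$ such that $\gamma_v:=(1+\epsilon)\eta^1_v+\epsilon-\min(\eta^2_v,b)$ has negative mean. Using $x\leq X_T$, we obtain
\begin{equation}\label{eq:Gamma}
1\leq\Gamma:=\sum_{u=1}^T|B_{u-1}|\,e^{\epsilon(x-X_{u-1})-Y^2(u,T-1)}\leq\frac{Ve^{b+F}}{1-e^{-\epsilon}},
\end{equation}
where $F:=\max_{0\leq r<T}\,(2\eta^1_T+\gamma_{T-1}+\dots+\gamma_{T-r})$.

We claim that $\E[F\mid x]\leq K$. Fix $x$ and $y>0$. Split the event $\{F>y\}$ according to the value $t$ of $T$ and the least $r$ for which the expression in $F$ exceeds $y$. The condition on $r$ involves only $\eta_{t-r},\dots,\eta_t$. Given these, $T=t$ means that the independent variable $X_{t-r-1}$ falls in a prescribed interval of length $\eta^1_t$. The renewal measure of $X$ gives mass at most $K(1+l)$ to any interval of length $l$. Summing over $t$ and then over $r$, we get
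\[ \P(F>y\mid x)\leq K\,\E\big[(1+\eta^1)\,\mathbf 1\{2\eta^1+\bar\gamma>y\}\big], \]
where $\bar\gamma=\sup_{r\geq0}(\gamma_1+\dots+\gamma_r)$ is independent of $\eta^1$. A random walk with negative drift and square integrable steps has an integrable supremum \cite{KW}. Integrating over $y$ proves the claim.

Thus $\E\log\Gamma\leq\log(n/j)+K$, and (a) follows from \eqref{eq:perp} and Jensen's inequality. For (c), let $x'=\max(e_2,\dots,e_{j'})$. The members of $C_j$ who have left the gene by time $T^1([j'])-1$ correspond to terms of \eqref{eq:perp} with $X_{u-1}<x'$. The probability that there is one is therefore at most $\E\min(1,e^{-\epsilon(x-x')}\Gamma)$. This tends to $0$, because $\Gamma$, $x-\log j$ and $x'-\log j'$ are tight.
\end{proof}

\section{Discordance between nested trees}\label{sec:main}

\subsection{Some examples}\label{sec:examples}

The rates below come from the description of the tagged fragment of a homogeneous fragmentation \cite[Theorem 3.2]{Ber}.

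\paragraph{Simple nested fragmentations.}
We use the parameters of \cite[Section 5]{Duc}. The rate $\hin$ can be finite only if $c_{\mathrm{in},1}=c_{\mathrm{in},2}=0$ and $\nu_{\mathrm{in}}$ creates no dust. In that case
\[ \hin=\int\Big(\sum_lu_l\log\frac1{u_l}+\sum_{k,l}s_{k,l}\log\frac1{s_{k,l}}\Big)\nu_{\mathrm{in}}(\dd\mathbf p). \]
The $2$-probes undergo a homogeneous fragmentation with dislocation measure $\nu_{\mathrm{out}}$ and erosion coefficient $c_{\mathrm{out}}+c_{\mathrm{in},2}+\int(1-\bar u)\,\dd\nu_{\mathrm{in}}$. If this coefficient is positive, or if $\nu_{\mathrm{out}}$ creates dust, then $\hout=\infty$. Otherwise
\[ \hout=\int\sum_is_i\log\frac1{s_i}\ \nu_{\mathrm{out}}(\dd\mathbf s). \]
When both rates are finite, $\eta^1$ is driven by inner dislocations and $\eta^2$ by outer ones. They are then independent, and their variances are the same integrals with $\log^2$ in place of $\log$.

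\paragraph{The same rule at every level.}
Let $\nu$ be a dislocation measure without dust. Let each $k$-block split at rate $\nu(\dd\mathbf s)$, by distributing its $(k-1)$-blocks (its individuals, if $k=1$) according to the paintbox $\mathbf s$. The pieces stay in the same $(k+1)$-block. Then $\eta^1,\dots,\eta^d$ are i.i.d., with mean and variance
\[ h=\int\sum_is_i\log\frac1{s_i}\ \nu(\dd\mathbf s),\qquad w=\int\sum_is_i\log^2\frac1{s_i}\ \nu(\dd\mathbf s). \]
If $w<\infty$, as for all beta-splitting rules with $\beta>-2$, the process is critical. By \cite{Bar,GTW}, $\Lambda_k/\sqrt w$ is then distributed as the largest eigenvalue $\lambda_k$ of a $k\times k$ Hermitian matrix $M$ with density proportional to $e^{-\operatorname{tr}M^2/2}$.

\subsection{The three regimes}

Let $\chi_n$ be the number of non-singleton clades common to $G_n$ and $S_n$.

\begin{theorem}\label{thm:main}
Consider a nested fragmentation with $d=2$ and $\hin<\infty$.
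\begin{enumerate}[(i)]
\item If $\hin<\hout\leq\infty$ and $\E(\eta^1)^2<\infty$, then
\[ H(S_n\mid G_n)=O(n)\qquad\text{and}\qquad\liminf_{n\to\infty}\E\chi_n/n>0. \]
\item If the process is critical and $\sigma^2:=\operatorname{Var}(\eta^1-\eta^2)>0$, then
\[ H(S_n\mid G_n)\sim\sigma\sqrt{\frac{2}{\pi h}}\ n\sqrt{\log n}\qquad\text{and}\qquad\E\chi_n=o(n). \]
\item If $\hin>\hout$, then
\[ H(S_n\mid G_n)\sim\Big(1-\frac{\hout}{\hin}\Big)\,n\log n\qquad\text{and}\qquad\E\chi_n=o(n). \]
\end{enumerate}
\end{theorem}

The entropy estimates in (ii) and (iii) are special cases of the next result. Indeed, $\Lambda_2-\Lambda_1$ is distributed as the maximum on $[0,1]$ of a Brownian motion of variance $\sigma^2$, whose mean is $\sigma\sqrt{2/\pi}$.

\begin{theorem}\label{thm:depth}
Let $d$ be arbitrary, and let all the $h_k$ be finite. For $k<d$,
\[ \frac{H(\T^{k+1}_n\mid\T^k_n)}{n\log n}\longrightarrow1-\frac{a_{k+1}}{a_k}. \]
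In the critical case,
\[ \frac{H(\T^{k+1}_n\mid\T^k_n)}{n\sqrt{\log n}}\longrightarrow\frac{\E\Lambda_{k+1}-\E\Lambda_k}{\sqrt h}. \]
Both limits are unchanged if one conditions on the dated history $\G^k_n$ instead of $\T^k_n$.
\end{theorem}

With the same rule at every level, the last constant is $\sqrt{w/h}\,(\E\lambda_{k+1}-\E\lambda_k)$. We now prove both theorems.

\subsection{Upper bound on the entropy}

We insert the individuals one at a time. For $j\geq2$, let $C\cup\{j\}$ be the parent of $j$ in $\T^{k+1}_j$, where $j\notin C$. Then $C$ is a clade of $\T^{k+1}_{j-1}$. The tree $\T^{k+1}_j$ is determined by $\T^{k+1}_{j-1}$, by $C$, and by one bit saying whether $C$ is still a clade.

Let $i(j)$ be the least element of the parent of $j$ in $\T^k_j$. List the pairs (clade of $\T^{k+1}_{j-1}$, bit) by increasing size of the smallest clade containing both that clade and $i(j)$, breaking ties by a fixed rule. Let $R_j$ be the rank of the true pair. By the chain rule and Gibbs' inequality with weights proportional to $r^{-1-\epsilon}$,
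\begin{equation}\label{eq:code}
H(\T^{k+1}_n\mid\T^k_n)\leq\sum_{j=2}^nH(R_j)\leq\sum_{j=2}^n\big((1+\epsilon)\,\E\log R_j+K_\epsilon\big).
\end{equation}

Tag $o=j$, and let $T=T^k([j])$. At time $T-1$, the $(k+1)$-block of $j$ in $[j]$ contains the parents of $j$ in both trees. Removing $j$ from it gives a clade of $\T^{k+1}_{j-1}$ that contains $C$ and $i(j)$. A clade of size $m$ contains fewer than $2m$ clades, so
\[ R_j\leq4N^{k+1}_{T-1}([j]). \]

In case (i) of Theorem~\ref{thm:main}, Lemma~\ref{lem:stable}(a) and exchangeability show that $\E\log R_j$ is bounded. Hence the entropy is $O(n)$.

In the setting of Theorem~\ref{thm:depth}, \eqref{eq:incr}, \eqref{eq:Nup} and \eqref{eq:iso} give $\log N^{k+1}_{T-1}([j])\leq Q_j+4\Theta([j])$ on $\Omega_j$. The complement of $\Omega_j$ contributes $O(j^{-1}\log j)$ to the mean. Insert this in \eqref{eq:code}, use Lemma~\ref{lem:Q}, and let $n\to\infty$ and then $\epsilon\to0$. This proves both upper bounds.

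\subsection{Lower bound on the entropy}

Since $H(\T^{k+1}_n\mid\T^k_n)\geq H(\T^{k+1}_n\mid\G^k_n)$, it suffices to bound the latter from below. The idea is that an individual who is alone in its $k$-block cannot be told apart from a $(k+1)$-probe.

We first add integer dates to the tree. Let $\Sigma_j$ be the sequence $(\Pi^{k+1}(t)_{|[j]})_{t=0,1,\dots}$. The variable $\Sigma_n$ is determined by $\T^{k+1}_n$ and by the number $m_C$ of integer times at which each non-singleton clade $C$ is a block. By \eqref{eq:pair}, such a block splits within the next unit of time with conditional probability at least $c$. There are at most $n-1$ splits, so $\E\sum_Cm_C\leq n/c$. Gibbs' inequality with weights $\prod_C2^{-m_C-1}$ gives $H(\Sigma_n\mid\T^{k+1}_n)=O(n)$. Therefore
\begin{equation}\label{eq:chain}
H(\T^{k+1}_n\mid\G^k_n)\geq\sum_{j=2}^nH(\Sigma_j\mid\Sigma_{j-1},\G^k_n)-O(n).
\end{equation}

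Fix $j$, tag $o=j$, and set $T=T^k([n])$ and $A=A^T_{k+1}$. Let $\mathcal H$ be generated by the history of $[n]$ up to time $T$ and the whole history of $[n]\setminus\{o\}$. After time $T$, the individual $o$ is a singleton in $[n]$ at all levels up to $k$. So $\mathcal H$ contains $\G^k_n$, and it determines $\Sigma_{j-1}$.

For $i\in A\cup\{o\}$, let $V_i$ record, for each $t\geq T$, which members of $[j-1]$ share the $(k+1)$-block of $i$. These variables take countably many values. At time $T$, the state restricted to $[n]\cup A$ is invariant under permutations of $A\cup\{o\}$. By the Markov property, the $V_i$ are exchangeable given $\mathcal H$. Let $\mu$ be their limiting empirical law. Since $V_o$ is a function of $\Sigma_j$ and $T$, de Finetti's theorem gives
\[ H(\Sigma_j\mid\Sigma_{j-1},\G^k_n)\geq H(V_o\mid\mathcal H,\mu)=\E[-\log\mu(\{V_o\})]. \]

Let $T'=T^{k+1}([j])$. If $T'>T$, the $(k+1)$-block of $o$ at time $T'-1$ meets $[j-1]$, so every probe $i$ with $V_i=V_o$ lies in this block. By Lemma~\ref{lem:probe}(c), $-\log\mu(\{V_o\})\geq Y^{k+1}(T,T'-1)$. Hence, by \eqref{eq:incr},
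\[ -\log\mu(\{V_o\})\geq L^{k+1}_{T'-1}-L^{k+1}_T. \]
This also holds if $T'\leq T$, as the right-hand side is then nonpositive. Now apply \eqref{eq:iso} to both $T$ and $T'$ on $\Omega_n$, and bound the left-hand side by $0$ elsewhere. We obtain
\[ H(\Sigma_j\mid\Sigma_{j-1},\G^k_n)\geq\E Q_n-\log(n/j)-2\E\,\Theta([n])-2\E\,\Theta([j]). \]
Since $\sum_j\log(n/j)\leq n$, inequality \eqref{eq:chain} and Lemma~\ref{lem:Q} complete the proof of Theorem~\ref{thm:depth}.\qed

\subsection{Common clades}

Here $d=2$, the sample is $[n]$, and $T=T^1([n])$.

\emph{Case (i).} By Lemma~\ref{lem:stable}(a), there is an $R$ such that $\P(N^2_{T-1}\leq R)\geq1/2$ for all $n$. Stop at the first integer time at which $N^2\leq R$. With probability at least $1/2$, the gene of $o$ then has a size $b\in[2,R]$. Consider the event that, $r$ steps later, this gene is intact and its species contains no other member of the sample. By Lemma~\ref{lem:probe}, its conditional probability is at least
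\[ \E\Big[e^{-(b-1)Y^1(0,r)}\big(1-Re^{-Y^2(0,r)}\big)\Big]=\big(\E e^{-(b-1)\eta^1}\big)^r-R\,\big(\E e^{-(b-1)\eta^1-\eta^2}\big)^r. \]
For $r$ large this is positive for all $b\leq R$, because $\eta^1<\infty$ and $\P(\eta^2>0)>0$. So $o$ belongs to a common clade of size between $2$ and $R$ with probability at least some $c>0$. Hence $\E\chi_n\geq cn/R$.

\emph{Cases (ii) and (iii).} To a non-singleton clade $C$ of $G_n$, associate the second smallest of the minima of its children, say $j$. Then $C$ is the smallest clade containing $j$ and a smaller label. So $j$ determines $C$, and $C\cap[j]$ is the parent of $j$ in $G_j$. If $C\in S_n$, then $C\cap[j]\in S_j$. It is therefore enough to show that the parent $P$ of $o$ in $G_n$ belongs to $S_n$ with probability tending to $0$.

Fix $r$. On $\Omega_n$ and for $n$ large, \eqref{eq:incr}, Proposition~\ref{prop:approx} and \eqref{eq:iso} give
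\[ \log|P|\leq\log N^1_{T-1}\leq3\Theta,\qquad\log N^2_{T+r}\geq Q_n-(r+3)\Theta. \]
By Lemma~\ref{lem:Q}, $Q_n/\Theta\to\infty$ in probability. Thus
\begin{equation}\label{eq:late}
\P\big(N^2_{T+r}>|P|\big)\longrightarrow1\qquad\text{for each fixed }r.
\end{equation}
If this event occurs and $P\in S_n$, then the species of $o$ at time $T+r$ contains $P$. But $P$ is $\F_T$-measurable and contains an individual other than $o$. By \eqref{eq:pair}, this has probability at most $Ke^{-cr}$. Letting $r\to\infty$ completes the proof of Theorem~\ref{thm:main}.\qed

\section{Application to binary branching}\label{sec:binary}

In this section $d=2$, and $G_n$ and $S_n$ are almost surely binary. Cases (i), (ii) and (iii) are those of Theorem~\ref{thm:main}.

There are $(2n-3)!!$ binary trees on $[n]$, and each has at most $2^n$ automorphisms. By exchangeability, $H(S_n)=n\log n+O(n)$. So the proportion of the information in the species tree that is carried by one gene tree tends to
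\[ \min(1,\ \hout/\hin). \]
For instance, let genes split within their species at rate $\lambda_{\mathrm{in}}$, and species split around their genes at rate $\lambda_{\mathrm{out}}$, both with a paintbox $(U,1-U)$ where $U$ is uniform. Then $\hout/\hin=\lambda_{\mathrm{out}}/\lambda_{\mathrm{in}}$. When the two rates are equal, $H(S_n\mid G_n)\sim2n\sqrt{(\log n)/\pi}$.

\subsection{Rearrangement distance}

A \textbf{nearest neighbour interchange} replaces one clade of a binary tree by another, so that the result is again a tree. Let $\dist$ be the associated graph distance. We use two known facts. First, two trees that can be drawn with the same left-to-right order of leaves are at distance at most $2n$ \cite{CW}. Second, for an absolute constant $K_0$, at most $K_0^{n+r}$ trees lie within distance $r$ of a given tree \cite{STT,LTZ}; for rooted trees, treat the root as an extra leaf.

\begin{theorem}\label{thm:nni}
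The mean of $\dist(G_n,S_n)$ is $O(n)$ in case (i), of order $n\sqrt{\log n}$ in case (ii), and of order $n\log n$ in case (iii). The lower bounds in (ii) and (iii) remain true if $G_n$ is replaced by any binary tree computed from the dated gene tree.
\end{theorem}

The upper bounds come from a deterministic inequality, whose proof adapts local insertion sort \cite{Man}.

\begin{lemma}\label{lem:sort}
Let $G$ and $S$ be binary trees on $[n]$. For $j\geq2$, let $i(j)$ be the least element of the parent of $j$ in $G_{|[j]}$, and let $M_j$ be the size of the smallest clade of $S$ containing $j$ and $i(j)$. Then
\[ \dist(G,S)\leq16n+4\sum_{j=2}^n\log_2M_j. \]
\end{lemma}

\begin{proof}
We first balance $S$. Draw it in the plane and number its leaves $0,\dots,n-1$ from left to right. Add to all positions one uniform shift in $\{0,\dots,2^r-1\}$, where $2^r\geq n$. The traces of the dyadic intervals form a binary tree $S'$ with $\dist(S,S')\leq2n$. Write $\rho$ for the graph distance in $S'$.

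Two positions at distance $s$ lie in different dyadic intervals of length $2^l$ with probability at most $\min(1,s2^{-l})$. Their mean distance in $S'$ is thus at most $2\log_2s+6$. The positions of $j$ and $i(j)$ differ by less than $M_j$. So we can fix the shift in such a way that
\[ \sum_j\rho(j,i(j))\leq\sum_j(2\log_2M_j+6). \]

Next, draw $G$ with the child of smaller minimum always on the left, and let $g_1,\dots,g_n$ be its leaves in order. The pairs $(i(j),j)$ are exactly the pairs of minima of sibling clades. Consider the closed tour through the leaves of a clade, in order. By the triangle inequality, its $\rho$-length is at most the sum of those of its two children, plus twice the distance between their minima. By induction,
\[ \sum_l\rho(g_l,g_{l+1})\leq2\sum_j\rho(j,i(j)). \]

Let $S^{(l)}$ be the restriction of $S'$ to $\{g_1,\dots,g_l\}$, with the leaf $g_l$ replaced by the comb $(g_l,(g_{l+1},(\dots,g_n)))$. Then $\dist(G,S^{(1)})\leq2n$ and $S^{(n)}=S'$. To pass from $S^{(l)}$ to $S^{(l+1)}$, slide the comb on $g_{l+1},\dots,g_n$ from the edge above $g_l$ to the edge where $g_{l+1}$ branches off, possibly an edge above the root. Each vertex crossed costs one interchange, and at most $\rho(g_l,g_{l+1})$ vertices are crossed. Adding up the costs gives the result.
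\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nni}]
Tag $o=j$ and let $T=T^1([j])$. Then $M_j\leq N^2_{T-1}([n])$. In case (i), Lemma~\ref{lem:stable}(a) gives $\E\log M_j\leq\log(n/j)+K$. In case (ii), \eqref{eq:lln}, \eqref{eq:Nup} and \eqref{eq:iso} give, on $\Omega_n$,
\[ \log M_j\leq\log(n/j)+4\omega_\tau+\Theta([n])+2\Theta([j]), \]
so that $\E\log M_j\leq\log(n/j)+K\sqrt{\log n}$. In case (iii), use $M_j\leq n$. The upper bounds now follow from Lemma~\ref{lem:sort}.

Let $\widehat S$ be a $\G^1_n$-measurable binary tree. The weights $(2K_0)^{-n-\dist(\widehat S,\,\cdot\,)}$ have total mass at most $1$. Hence
\[ H(S_n\mid\G^1_n)\leq\big(n+\E\dist(\widehat S,S_n)\big)\log(2K_0), \]
and Theorem~\ref{thm:depth} gives the lower bounds.
\end{proof}

\subsection{Number of loci}

To model $m$ loci, draw the dated species history $\xi$ of $[n]$. Then draw gene histories $\zeta_1,\dots,\zeta_m$ independently from the conditional law of $\zeta$ given $\xi$. An \textbf{estimator} is a tree $\widehat S$ on $[n]$ computed from $\zeta_1,\dots,\zeta_m$, dates included. Its \textbf{error} is $\E|S_n\setminus\widehat S|/n$, the mean number of missed clades per individual. Times are now real.

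\begin{theorem}\label{thm:loci}
\leavevmode
\begin{enumerate}[(a)]
\item In case (i), assume the outer branching property. For every $\epsilon>0$, there are an $m$ and an estimator whose error is at most $\epsilon$ for all $n$.
\item There is an absolute constant $c_0>0$ with the following property. In cases (ii) and (iii), for each fixed $m$, every estimator has error at least $c_0-o(1)$ as $n\to\infty$. In case (iii) this remains true for $m\leq n^\delta$, where $\delta>0$ depends on the process.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Let $\widehat S$ consist of the blocks of the partitions $\zeta_1(t)\vee\dots\vee\zeta_m(t)$, $t\geq0$, where $\vee$ denotes the finest common coarsening. This is the GLASS estimator of Mossel and Roch \cite{MR}.

Say that a clade $C\in S_n$ is \emph{resolved} at a locus if at some time it is both a gene and a species. Then $C\in\widehat S$, because the partition above is finer than $\xi(t)$. Let $p(C)$ be the probability, given $\xi$, that $C$ is resolved at one locus. The clade $C$ is missed with conditional probability at most $(1-p(C))^m$. So it suffices to prove, for a single locus, that
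\begin{equation}\label{eq:goal}
\lim_{\alpha\to0}\ \sup_n\ \frac1n\,\E\,\#\{C\in S_n,\ p(C)<\alpha\}=0.
\end{equation}
Given $R$, call \emph{cells} the maximal clades of $S_n$ of size at most $R$. A cell is \emph{born} when it first becomes a species. Call a clade \emph{good} if it lies in a cell, and within a single gene at the birth of that cell.

\emph{Step 1: most clades are good.} Fix $\epsilon>0$, and take $j=\lceil\theta n\rceil$ and $j'=\lceil\theta'n\rceil$ in Lemma~\ref{lem:stable}. Choose $\theta$ small, then $\theta'$ small, then $R$ large, using parts (b), (c) and (a) in turn. For large $n$, the following then holds with probability at least $1-\epsilon$: we have $|C_j|\geq1/\epsilon$, the clade $C_j$ lies in one gene at time $T^1([j'])-1$, and $|C_{j'}|\leq R$. On this event $C_j$ is good.

Singletons are good, and so are the subclades of a good clade. Hence there are fewer bad clades than maximal good clades. The mean number of the latter is $n$ times the mean inverse size of the one containing $o$, so it is at most $2\epsilon n$. Enlarging $R$ covers small $n$, since all clades are good when $n\leq R$.

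\emph{Step 2: good clades can be resolved.} Let $p'(C)$ be the probability that $C$ is resolved, given $\xi$ and the full history up to the births of the cells. By outer branching, the cells evolve independently after their births. So for a good clade, $p'(C)$ is computed in the finite Markov chain on its cell, given the initial state and the species history of this cell. We claim that $p'(C)>0$ almost surely.

Call a sequence of states \emph{admissible} if all its transitions have positive rates. Given the sequence of states, the times of the species splits have a positive density on the ordered simplex. It is therefore enough to find an admissible sequence that resolves $C$ and has the same initial state and the same successive species partitions as the true one. We build it in three parts.

Take the true sequence until $C$ becomes a species, and delete all members of $C$ but one, say $i$, omitting repeated states. Then put the deleted members back in the gene of $i$ throughout. The result is admissible. Indeed, since $\eta^1<\infty$, a positive fraction of an infinite sequence of $1$-probes attached to $i$ stays in its gene for any finite time. By exchangeability, finitely many given probes do so with positive probability, conditionally on the history of the other individuals. At the end of this first part, $C$ is resolved and the state outside $C$ is the true one.

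Next, apply within $C$ the transitions that the true sequence has made on $C$ so far. They start from a single gene and involve no species split. They are admissible by sampling consistency and outer branching. We have now reached the true state, and we follow the true sequence to its end. This proves the claim.

Up to relabelling, a cell has finitely many possible initial states, and there are at most $n$ cells. So there is a $\beta>0$ such that the mean number of good clades with $p'(C)<\beta$ is at most $\epsilon n$.

\emph{Step 3.} By Markov's inequality, $\P(p'(C)\geq\beta\mid\xi)\leq p(C)/\beta$. So the mean number of clades with $p(C)<\alpha$ and $p'(C)\geq\beta$ is at most $2n\alpha/\beta$. The supremum in \eqref{eq:goal} is thus at most $3\epsilon+2\alpha/\beta$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of (b)]
Call an individual \emph{free} if, at every locus, its species in $[n]$ splits at least $16$ times after it has become a singleton gene. We first show that $o$ is free with probability tending to $1$.

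While $N^2\geq2$, each unit of time contains a split with conditional probability at least $c$, by \eqref{eq:pair}. Hence, by \eqref{eq:late}, the number of splits after $T^1([n])$ tends to infinity in probability. This settles the case of fixed $m$.

In case (iii), choose $b$ with $1/\hin<b<1/\hout$, and let $t=\lceil b\log n\rceil$. For a small $\theta>0$ and some $\delta>0$,
\[ \P(N^1_t\geq2)\leq\E\min\big(1,ne^{-Y^1(0,t)}\big)\leq n^\theta\big(\E e^{-\theta\eta^1}\big)^t\leq n^{-2\delta}. \]
So for $m\leq n^\delta$, with probability tending to $1$, the individual $o$ is a singleton gene at time $t$ at all loci. By Theorem~\ref{thm:passage}, $\P(N^2_{t+r}\geq2)\to1$ for each $r$, and we conclude as before.

Call two leaves \emph{close} if they are not siblings and their graph distance in $S_n$ is at most $16$. In a planar drawing, the distances between consecutive leaves add up to at most $4n$. Those between leaves two positions apart thus add up to at most $8n$, and such leaves are never siblings. So there are at least $n/2-2$ close pairs. Each leaf and each edge lies on the paths of at most $K_1$ close pairs, for an absolute constant $K_1$.

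Let $E_{ij}$ be the event that, at every locus, both $i$ and $j$ become singleton genes strictly before $\xi$ separates them. It occurs for every close pair of free individuals. The mean number of close pairs for which it occurs is therefore at least $(1/2-o(1))n$.

We claim that, on $E_{ij}$, exchanging the labels $i$ and $j$ in $\xi$ alone preserves the joint law of $(\xi,\zeta_1,\dots,\zeta_m)$. For $m=1$, stop when both have become singleton genes. If they are then in the same species, the state is symmetric in $i$ and $j$, so exchanging them in the future preserves the law. This exchange leaves the future of $\zeta$ unchanged, and the past of $\xi$ is already symmetric, which proves the claim for $m=1$. The exchange also preserves the law of $\xi$ and the time at which $\xi$ separates $i$ and $j$. Hence it preserves the conditional law of $\zeta$ given $\xi$, restricted to $E_{ij}$. Taking products gives the claim for all $m$.

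The exchange affects neither $\widehat S$ nor the closeness of $i$ and $j$. If they are close, some non-singleton clade of $S_n$ contains exactly one of them. This clade and its image under the exchange overlap without being nested, so $\widehat S$ cannot contain both. Consequently, given that $i$ and $j$ are close and $E_{ij}$ occurs, with probability at least $1/2$ the estimator misses a clade corresponding to an edge of the path from $i$ to $j$. Summing over pairs, the error is at least $1/(4K_1)-o(1)$.
\end{proof}

\end{document}
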